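\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\val}{\operatorname{val}}

\title{A Dichotomy for Dynamic Membership to\\ Regular Tree Languages under Links and Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the regular tree languages by the cost of maintaining membership in a forest whose shape changes. A regular language $L$ of rooted forests is fixed (equivalently, a sentence of counting monadic second-order logic). The forest undergoes relabelings and the \emph{link} and \emph{cut} operations of dynamic trees, and after each update we must say whether it belongs to $L$. We show that the amortized complexity of this problem is either $O(1)$ or $\Theta(\log n)$, and that one can decide which. The result needs no neutral letter, no degree bound, and no hardness conjecture.

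Our first contribution is the class of \emph{rewirable} languages, defined by invariance under certain even permutations of parent pointers. We maintain every such language deterministically in constant amortized time, or in $O((\log\log n)^3)$ worst-case time. The class contains languages that are not determined by counting local patterns. Our second contribution is an unconditional $\Omega(\log n)$ cell-probe lower bound for every other regular language, matching the known upper bound. The dichotomy carries over to ranked trees, to ordered forests, and to words under splitting and concatenation. For words, the constant-time languages are those with a locally commutative syntactic semigroup.
\end{abstract}

\section{Introduction}

A tree automaton checks a property of a tree with $n$ nodes in time $O(n)$. When the tree is modified, one would like to recover the answer without running the automaton again. This is the \emph{dynamic membership problem}, also studied as incremental validation of XML documents~\cite{BPV}. The language is fixed, and the central question is how the time per update depends on the language.

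So far, this question has mostly been studied for updates that only change labels. For words, it was investigated by Frandsen, Miltersen and Skyum~\cite{FMS} and by Amarilli, Jachiet and Paperman~\cite{AJP}. For trees, Amarilli, Barloy, Jachiet and Paperman~\cite{ABJP} gave an $O(\log n/\log\log n)$ algorithm for all regular languages, which is optimal for some of them. They also showed that the constant-time languages are the \emph{almost-commutative} ones, under three restrictions: the shape of the tree is fixed, the language has a neutral letter, and the so-called prefix-$U_1$ conjecture holds. They ask what happens without a neutral letter, and what happens when updates change the shape.

The standard way to change the shape of a forest is by the \emph{link} and \emph{cut} operations of Sleator and Tarjan~\cite{ST}. Under these updates, every regular language can be maintained in time $O(\log n)$ using topology trees or top trees~\cite{Fre,AHLT}; see~\cite{KMN} for an approach to local edits through forest algebras. P\u{a}tra\c{s}cu and Demaine~\cite{PD} proved that $\Omega(\log n)$ is necessary for connectivity. At the other end, first-order properties with modulo counting can be maintained in constant time on structures of bounded degree, by counting neighborhoods~\cite{BKS}. These results do not say which languages need a dynamic tree structure, or whether there are intermediate complexities. We answer both questions for all regular languages: the amortized complexity is $O(1)$ or $\Theta(\log n)$, and the boundary is decidable (Theorem~\ref{thm:main}).

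Our first contribution is to identify the easy languages, which we call \emph{rewirable}, and to maintain them in constant amortized time. Informally, a \emph{wire} is a context that the automaton cannot tell apart from two stacked copies of itself. A language is rewirable if membership is unaffected when the subtrees hanging from identical wires are permuted by an \emph{even} permutation. Two examples show that this goes beyond counting neighborhoods.
\begin{itemize}
\item Suppose that the forest must consist of $k$ paths, the $i$-th going from the letter $a_i$ to the letter $b_i$. This takes constant time for $k=2$ and logarithmic time for $k=3$.
\item Suppose that labels come from a finite group, that no node may have exactly one child, and that the product along every branch must be trivial. This takes constant amortized time, even for a noncommutative group.
\end{itemize}
The algorithm has one ingredient for each phenomenon. It tracks the signs of finitely many permutations that describe how the forest is assembled. It also annotates each node with a set of possible states that tolerates changes to a few descendants, so that changes propagate like the carries of a binary counter.

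Our second contribution is to show that every other regular language requires $\Omega(\log n)$ amortized time in the cell-probe model. The reduction starts from the hard instances of~\cite{PD} and turns one connectivity query into an arbitrary even permutation of wires. Combining the two bounds also shows that rewirability is decidable.

The proofs draw on several earlier ideas. Inserting idempotents to analyze local properties is classical for words~\cite{Str,TW}. Rewirings are related to the guarded swaps with which Benedikt and Segoufin characterized first-order logic on trees~\cite{BS}. The sign of a permutation was used by Niemist\"o to show that order-invariant logic with modulo counting is not local (see~\cite{HS}). The second example above generalizes a language of Potthoff~\cite{Pot}.

\paragraph{Paper structure.}
Section~\ref{sec:prelim} defines the problem. Section~\ref{sec:rew} introduces rewirable languages and states the dichotomy. Section~\ref{sec:alg} develops their algebraic properties, which Section~\ref{sec:upper} turns into an algorithm. Section~\ref{sec:lower} proves the lower bound and decidability. Section~\ref{sec:special} treats ordered forests, neutral letters and words, and Section~\ref{sec:conc} lists open questions.

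\section{Preliminaries}\label{sec:prelim}

\paragraph{Forests and contexts.}
Forests are finite, rooted and unordered, with no bound on degrees, and their nodes carry labels from a finite alphabet $\Sigma$. Ordered forests are reduced to this setting in Section~\ref{sec:special}. A \emph{context with $k$ holes} is a forest with $k$ additional numbered leaves, into which forests can be plugged. A \emph{context} has one hole. Every node counts as its own ancestor.

\paragraph{Regular languages.}
Consider a finite commutative monoid $(Q,+,0)$ with a map $a\colon Q\to Q$ for each $a\in\Sigma$. The \emph{state} of a node labeled $a$ is $a(q_1+\dots+q_k)$, where the $q_i$ are the states of its children. The \emph{value} $\val(F)$ of a forest is the sum of the states of its roots. It is convenient to see the roots as the children of a \emph{virtual root} whose label acts as the identity. A language is \emph{regular} if, for some such algebra, membership depends only on the value. This is recognition by a forest algebra~\cite{BW} with commutative horizontal monoid, and it is effectively equivalent to definability in monadic second-order logic with modulo counting (CMSO)~\cite{Cou}.

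We fix a regular language $L$ and use its \emph{syntactic} algebra, which is computable. Thus every element of $Q$ is the value of a forest, and whenever $\val(F)\ne\val(F')$ there is a context $C$ such that exactly one of $C(F)$ and $C(F')$ is in $L$. A context with $k$ holes induces a map $Q^k\to Q$, denoted by the same symbol. We extend $+$ and the letters to subsets of $Q$ elementwise, and write $kY$ for the sum of $k$ copies of $Y$. We write $a_v$ for the label of $v$, and we set $K=2^{|Q|}$.

\paragraph{Links, cuts, dynamic membership.}
An \emph{update} is one of the following:
\begin{itemize}
\item $\mathrm{cut}(u)$, which removes the edge between $u$ and its parent;
\item $\mathrm{link}(u,v)$, which makes the root $u$ a child of a node $v$ promised to be in another tree;
\item relabeling a node, or creating or deleting an isolated node.
\end{itemize}
Nodes have identifiers in $\{1,\dots,n\}$. The \emph{dynamic membership problem} is to report after each update whether the whole forest is in $L$. Algorithms run on a RAM with words of $\Theta(\log n)$ bits, and constants may depend on $L$. Amortized time $O(1)$ means that, after preprocessing the initial forest, any $m$ updates take time $O(m)$.

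The problem can always be solved in worst-case time $O(\log n)$. Order siblings arbitrarily and take the left-child-right-sibling encoding. An update changes $O(1)$ edges of this binary tree, and dynamic expression trees over a finite algebra take time $O(\log n)$ per edge change~\cite{Fre,AHLT}.

\paragraph{Numbered lists.}
A \emph{numbered list} is a doubly-linked list whose items store their positions. We insert an item at the end, and we delete an item by moving the last item into its place. Both take constant time. Whenever nodes carry an attribute from a fixed finite set, each node keeps its children in one numbered list per attribute value. We can then find a child with a given value in constant time. From the lengths of the lists, we can also evaluate in constant time any sum over the children in a fixed finite commutative monoid.

\section{Rewirable Languages}\label{sec:rew}

We now define the class of languages that governs the dichotomy.

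\begin{definition}
A \emph{wire} is a context $e$ that consists of a single tree, is not just the hole, and induces an idempotent map on $Q$.

A \emph{marked forest} is a forest $F$ in which some nodes are \emph{marked}, each with a \emph{color}. Given a wire $e_c$ for each color $c$, we write $F[\bar e]$ for the forest obtained by inserting a copy of $e_c$ between each node of color $c$ and its (possibly virtual) parent.

Let $\pi$ be a color-preserving permutation of the marked nodes. For all marked $v$ simultaneously, attach $\pi(v)$ to the former parent of $v$. If this creates no cycle, the resulting marked forest is a \emph{rewiring} of $F$. It is \emph{even} if $\pi$ is an even permutation on each color.
\end{definition}

\begin{definition}
The language $L$ is \emph{rewirable} if, for every marked forest $F$, every even rewiring $F'$ of $F$ and every choice of wires $\bar e$, we have $F[\bar e]\in L$ if and only if $F'[\bar e]\in L$.
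\end{definition}

Since $F$ and $F'$ can be plugged into any context, this is equivalent to requiring $\val(F[\bar e])=\val(F'[\bar e])$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $L$ be a regular forest language.
\begin{enumerate}
\item If $L$ is rewirable, dynamic membership to $L$ has a deterministic algorithm with $O(n)$ preprocessing and $O(1)$ amortized update time. It also has one with $O(n(\log\log n)^2)$ preprocessing and $O((\log\log n)^3)$ worst-case update time.
\item Otherwise, its complexity is $\Theta(\log n)$. The lower bound holds in the cell-probe model with $\Theta(\log n)$-bit cells, allows amortization and Las Vegas randomization, and uses only links and cuts.
\item It is decidable whether $L$ is rewirable.
\end{enumerate}
\end{theorem}

\begin{example}
Let $L_k$ consist of the disjoint unions of $k$ paths where the $i$-th path has root label $a_i$, leaf label $b_i$, and inner labels $d$. The language $L_3$ is not rewirable: mark the three leaves, rotate them, and use a power of $d$ as the wire.

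The language $L_2$ is rewirable. Suppose that $F[\bar e]\in L_2$. The wires that occur can be duplicated without leaving $L_2$, so they are paths labeled by $d$. Declaring $b_i$ to be the parent of $a_i$ turns the parent function into a permutation with two cycles. An even rewiring preserves its sign, hence the parity of its number of cycles. Connecting $a_1$ to $b_2$ and $a_2$ to $b_1$ would give a single cycle, so $F'[\bar e]\in L_2$.
\end{example}

\begin{example}\label{ex:group}
Let $\Sigma$ be a finite group. Consider the forests where no node has exactly one child and the labels on every root-to-leaf path multiply to $1$. This language is rewirable. Indeed, suppose that it contains $F[\bar e]$. In each wire $e_c$ that occurs, the hole has a sibling, so the wire contains a leaf. This leaf forces the product of the labels above every copy of $e_c$ to be the same. By top-down induction, a rewiring preserves the product above every node, and it also preserves degrees.
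\end{example}

\section{Computing Values from Counts and Signs}\label{sec:alg}

In this section we show that, for a rewirable language, the value of a suitably marked forest is determined by a constant number of counters and signs. The difficulty is that rewirability speaks of identical wires, whereas the forest may contain none. We first introduce \emph{guards}, which stand for families of wires that can be traded for one another. We then show that even rewirings at guards preserve the value. Last, we deal with unbounded degrees and define the counters and signs.

\paragraph{Exchangeable sets and guards.}
A set $Y\subseteq Q$ is \emph{exchangeable} if $C(x,y,z)=C(y,z,x)$ for all $x,y,z\in Y$ and all contexts $C$ with three holes. This is decidable, as the maps $Q^3\to Q$ induced by contexts can be computed by saturation. Singletons are exchangeable. If $X$ and $Y$ are exchangeable, so are their subsets, the sets $a(X)$, and $X+Y$: for the sum, rotate one summand and then the other. We call these facts the \emph{closure properties}.

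\begin{definition}
A \emph{step} is a pair $(a,Y)$ of a letter and an exchangeable set. Its \emph{instances} are the maps $x\mapsto a(x+y)$ for $y\in Y$. A \emph{spine} $P$ is a sequence of $\ell\geq1$ steps. Its instances are the compositions of one instance of each step, so they are given by tuples $(y_1,\dots,y_\ell)$.

A \emph{guard} of length $\ell$ is a pair $c=(P_c,X_c)$ of such a spine and a nonempty set with
\[X_c=\{g(x) : g \text{ an instance of } P_c,\ x\in X_c\}.\]
We write $S_c$ for the semigroup generated by the instances of $P_c$.
\end{definition}

The elements of $S_c$ map $X_c$ into itself, and every idempotent of $S_c$ is induced by a wire. The next lemma holds for every regular language.

\begin{lemma}\label{lem:guard}
Let $c$ be a guard.
\begin{enumerate}
\item[(i)] Every idempotent of $S_c$ commutes with every element of $S_c$.
\item[(ii)] Every $x\in X_c$ is fixed by an idempotent of $S_c$.
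\item[(iii)] If idempotents $e_1,\dots,e_k\in S_c$ are inserted above $k$ given nodes of a given forest, the resulting value depends only on the product $e_1\cdots e_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that several instances of $P_c$ are inserted into a forest. Rotating the tuples of three of them preserves the value, by exchangeability applied to each coordinate. Hence so does every even permutation of the tuples. If two tuples are equal, then so does every permutation.

For (i), write an element $g$ and an idempotent $e$ as products of instances. The product $gee$ has repeated tuples, so $ge=gee=eeg=eg$.

For (ii), start from $x_0=x$ and choose instances $g_i$ and elements $x_i\in X_c$ with $x_{i-1}=g_i(x_i)$. We have $x_i=x_j$ for some $i<j$. The idempotent power $e$ of $g_{i+1}\cdots g_j$ fixes $x_i$. By (i), it also fixes $x=g_1\cdots g_i(x_i)$.

For (iii), assume $k\ge2$. By taking powers, write all the $e_i$ as products of the same number of instances. Replace each $e_i$ by $e_i^k$, which creates repeated tuples. Then permute the tuples so that $e_1\cdots e_k$ appears above each of the $k$ nodes.
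\end{proof}

\paragraph{Rewiring at guards.}
In a marked forest, detach every marked node from its parent, leaving a hole of the same color. The resulting trees, rooted at the marked nodes and at the virtual root, are the \emph{pieces}.

\begin{definition}
Let $F$ be a marked forest whose colors are guards. Evaluate each piece bottom-up on sets, giving the set $X_c$ to each hole of color $c$. The set obtained at a node is its \emph{range}. We call $F$ \emph{admissible} if the range of each node of color $c$ is included in $X_c$.
\end{definition}

In an admissible forest, the state of each node lies in its range, by bottom-up induction. This remains true if elements of $S_c$ are inserted above nodes of color $c$, for any colors $c$. A rewiring has the same pieces, so it is again admissible.

\begin{lemma}\label{lem:rewire}
Let $L$ be rewirable. If $F$ is admissible and $F'$ is an even rewiring of $F$, then $\val(F)=\val(F')$.
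\end{lemma}

\begin{proof}
Write $G\sim G'$ if $G$ and $G'$ have the same value. Call a set $J$ of colors \emph{good} if, for every choice of idempotents $e_c\in S_c$ for $c\in J$, inserting $e_c$ above all nodes of color $c$ for each $c\in J$ gives the same value in $F$ and in $F'$. The set of all colors occurring in $F$ is good by rewirability. We must show that the empty set is good, so it suffices to show that $J$ is good whenever $J\cup\{c\}$ is, for $c\notin J$.

Fix idempotents for $J$, and let $G,G'$ be the results of inserting them in $F,F'$. For an idempotent $g\in S_c$, let $G[g]$ and $G'[g]$ be the results of also inserting $g$ above all nodes of color $c$. We know that $G[g]\sim G'[g]$.

In $G$, the state of each node $v$ of color $c$ is in $X_c$, so it is fixed by an idempotent $e_v\in S_c$. Choose a node $u$ of color $c$ with no proper descendant of color $c$, and let $e=e_u$. We claim that
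\begin{equation}\label{eq:absorb}
G\sim G[e]\qquad\text{and}\qquad G[g]\sim G[ge]\quad\text{for every idempotent } g\in S_c.
\end{equation}
For the second part, $u$ has the same state in $G[g]$ as in $G$. We can thus replace the copy of $g$ above $u$ by $ge$, and Lemma~\ref{lem:guard}(iii) concludes.

For the first part, insert $e$ above the nodes of color $c$ one at a time, ancestors before descendants and $u$ last. When we reach $v\ne u$, both $u$ and $v$ still have the states that they had in $G$. So inserting $e$ above $u$ and $e_v$ above $v$ has no effect. By Lemma~\ref{lem:guard}(iii), we may instead insert $e$ above $u$ and $ee_v$ above $v$. This has the same effect as inserting only $e$ above $v$. The last insertion, above $u$, has no effect. This proves~\eqref{eq:absorb}.

The same argument gives an idempotent $e'$ satisfying~\eqref{eq:absorb} for $G'$. As $ee'=e'e$ is idempotent,
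\[G\sim G[e]\sim G'[e]\sim G'[ee']\sim G[ee']\sim G[e']\sim G'[e']\sim G'.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:exch}
If $L$ is rewirable, then $X_c$ is exchangeable for every guard $c$.
\end{corollary}

\begin{proof}
Every element of $X_c$ is the value of a single tree. Plug three such trees into a context with three holes and mark their roots with $c$. The result is admissible, and rotating the trees is an even rewiring.
\end{proof}

\paragraph{Types and signatures.}
A marked forest is \emph{shallow} if its colors are guards of length at most $K$ and every upward path of $2K+1$ non-virtual nodes contains a marked node. Its pieces then have bounded height, though not bounded size.

Fix an even $\omega\ge2$ such that $2\omega Y=\omega Y$ for all $Y\subseteq Q$, and let $T=3\omega|Q|$. Write $k\equiv k'$ if $k=k'$, or if $k,k'\ge T$ and $\omega$ divides $k-k'$. In that case $kY=k'Y$, and $k$ and $k'$ have the same parity.

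We define kinds and types by mutual induction. The \emph{kind} of a node is its color if it is marked, and its type otherwise. The \emph{type} of a node consists of its label and, for each kind, the $\equiv$-class of its number of children of that kind. Colors have \emph{height} $0$. The height of a type is one more than the largest height of the kind of a child, or $1$ for a leaf. Only finitely many types occur in shallow forests. The type of a node determines its range. It also determines the parity of the number of holes of each color below the node in its piece.

Fix an order on kinds and an order on pairs of a color and a type. An \emph{arrangement} of a shallow forest consists of:
\begin{itemize}
\item an order on the children of each node, sorted by kind; and
\item an order on the pieces, starting with that of the virtual root and then sorted by the color and type of their roots.
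\end{itemize}
An arrangement orders the nodes of color $c$ in two ways. The \emph{root order} is the order of their pieces. The \emph{hole order} is the order in which their holes are met when we go through the pieces in order and traverse each in prefix order. Let $\sigma_c\in\{1,-1\}$ be the sign of the permutation between these two orders.

\begin{definition}
The \emph{signature} of an arranged shallow forest consists of the signs $\sigma_c$ and of the \emph{census}, which gives the number of nodes (including the virtual root) for each pair of a kind and a type. For $q\in Q$, let $\mathcal R_q$ be the set of signatures of the arranged, shallow, admissible forests of value $q$.
\end{definition}

\begin{proposition}\label{prop:disjoint}
If $L$ is rewirable, the sets $\mathcal R_q$ are pairwise disjoint.
\end{proposition}

Two forests with the same signature need not have the same pieces, because types do not record exact degrees. We correct this by moving children.

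\begin{claim}\label{clm:transfer}
Let $L$ be rewirable and let $F$ be arranged, shallow and admissible. Let $p\neq p'$ be nodes with at least $T+\omega$ and at least $T$ children of kind $\theta$, respectively. Then $\omega$ children of kind $\theta$ can be moved from $p$ to $p'$ without changing the value, the signature, or the type of any node.
\end{claim}

\begin{proof}
Take the first $\omega$ or the last $\omega$ children of $p$ of kind $\theta$, so that none is an ancestor of $p'$. Append them to the children of $p'$ of kind $\theta$. No type changes, so the forest remains shallow and admissible. The root orders do not change, and in each hole order we move a block of even length. Thus the signature is preserved.

Let $U$ be the set of children of $p$ or $p'$ of kind $\theta$ that are ancestors of neither $p$ nor $p'$. These nodes are pairwise incomparable, both before and after the move. Their states lie in one exchangeable set: $X_\theta$ if $\theta$ is a color, and their common range otherwise. Here we use Corollary~\ref{cor:exch} and the closure properties. As $|U|\ge T$, some state $x$ occurs at least $3\omega$ times in $U$. In particular, every permutation of the subtrees at $U$ preserves the value, both before and after the move.

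Apply to both forests the same permutation, chosen to put $x$ at the $\omega$ moved positions, at $\omega$ other positions under $p$, and at $\omega$ other positions under $p'$. The two resulting forests have the same value, because $2\omega x=\omega x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disjoint}]
Let $F,F'$ be arranged, shallow and admissible, with the same signature. We modify $F$ while building a type-preserving pairing between their nodes. First pair the virtual roots, and pair the marked nodes following the order on pieces. Then process the kinds $\theta$ by decreasing height.

Every node with a child of kind $\theta$ is marked, is the virtual root, or has a kind of larger height. So it is already paired. Paired nodes have $\equiv$-equivalent numbers of children of kind $\theta$, and the totals in $F$ and $F'$ agree by the census. If some node $p$ of $F$ has more such children than its partner, then some $p'$ has fewer than its partner. All four numbers are then at least $T$ and both differences are multiples of $\omega$, so Claim~\ref{clm:transfer} applies. Repeating this makes all the numbers agree. If $\theta$ is a type, we then pair the children of kind $\theta$ in order. Later transfers do not change the parents of these nodes.

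At the end, $F$ and $F'$ have the same sequence of ordered pieces, so $F'$ is a rewiring of $F$. On color $c$, the rewiring has sign $\sigma_c(F)\sigma_c(F')=1$. Lemma~\ref{lem:rewire} gives $\val(F)=\val(F')$.
\end{proof}

It remains to see that the value can be read quickly from the signature.

\begin{proposition}\label{prop:presburger}
For every regular language, the sets $\mathcal R_q$ are effectively definable in Presburger arithmetic.
\end{proposition}

\begin{proof}
First consider the arrangements where pieces with the same root color and root type are listed following the prefix order of their roots in the forest. Such an arrangement is just an ordered forest, which we label with kinds and types. Correctness of these labels, sortedness, shallowness, admissibility, the value, and the root and hole orders are all CMSO-definable. So is $\sigma_c$: it equals $-1$ when an odd number of nodes of color $c$ each form an inversion with an odd number of later nodes.

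Hence, for given $q$ and given signs, these ordered forests form a regular language. Their parenthesis encodings form a context-free language, so their censuses form an effectively Presburger-definable set~\cite{Par,GS}.

All other arrangements arise by transposing pieces with the same root color $d$ and root type $\tau$. Such a transposition multiplies $\sigma_c$ by $(-1)^{h+[c=d]}$, where $h$ is the parity of the number of holes of color $c$ prescribed by $\tau$. It is available exactly when the census entry for $(d,\tau)$ is at least $2$. Closing under these finitely many sign changes preserves Presburger definability.
\end{proof}

\section{Dynamic Membership to Rewirable Languages in $O(1)$}\label{sec:upper}

We now give the algorithm. It uses only two consequences of rewirability, given by Corollary~\ref{cor:exch} and Proposition~\ref{prop:disjoint}:
\begin{itemize}
\item[(C1)] $X_c$ is exchangeable for every guard $c$ of length at most $K$;
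\item[(C2)] the sets $\mathcal R_q$ are pairwise disjoint.
\end{itemize}

\begin{theorem}\label{thm:upper}
If $L$ satisfies (C1) and (C2), then dynamic membership to $L$ can be solved within the bounds of Theorem~\ref{thm:main}(1).
\end{theorem}

The algorithm has three layers. The first annotates each node with an exchangeable set that contains its state. The second uses these sets to keep the forest marked in a shallow and admissible way. The third maintains the signature. Only the first layer uses amortization.

\paragraph{Maintaining exchangeable sets.}
A \emph{certificate} gives each node $v$ an exchangeable set $B_v$ such that $a_v(\sum_u B_u)\subseteq B_v$, where $u$ ranges over the children of $v$. By induction, $B_v$ contains the state of $v$.

\begin{proposition}\label{prop:cert}
Under (C1), a certificate can be explicitly maintained within either of the two bounds of Theorem~\ref{thm:main}(1).
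\end{proposition}

The idea is that an exchangeable set can be computed for a node even if nothing is known about a few of its distant descendants. Suppose that each node $u$ has a nonempty exchangeable set $Y_u$. Let $W$ be a set of nodes at distance $d$ below $v$, which we call \emph{erased}. Give the set $Q$ to the erased nodes and $Y_u$ to the other nodes $u$ at distance $d$, and evaluate upwards on sets. Write $Z_v^d(W)$ for the set obtained at $v$.

The \emph{rank} of $W$ at a node is its Strahler number. Namely, it is $0$ if the node has no descendant in $W$, and $1$ if the node is in $W$. Otherwise it is the least $s$ such that all children have rank at most $s$ and at most one has rank $s$. By induction, rank $s\ge1$ requires at least $2^{s-1}$ erased nodes. Also, the union of two sets of ranks $s,s'\geq1$ has rank at most $s+s'$. Indeed, inductively, a child can have rank $s+s'$ in the union only if it has rank $s$ in the first set, and there is at most one such child.

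\begin{claim}\label{clm:erase}
Under (C1), if $W$ has rank at most $s$ at $v$ and $d\ge sK$, then $Z_v^d(W)$ is exchangeable.
\end{claim}

\begin{proof}
We use induction on $s$. The case $s=0$ follows from the closure properties. For $s\ge1$, at most one node at distance $K$ below $v$ has rank $s$. The other nodes at that distance receive exchangeable sets by induction. If there is no exceptional node, we conclude by closure.

Otherwise, consider the path of $K+1$ nodes from the exceptional node up to $v$. All children that hang off this path above the exceptional node receive exchangeable sets, so the path defines a spine. Two of its nodes receive the same set. That set forms a guard with the steps between the two nodes, so it is exchangeable by (C1). By closure, so is the set at $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cert}]
Fix $j\ge1$ and let $D=3jK$. We store a set $Y_v$ at each node. For $d\le D$ and $s\le j$, we also store the union $R_v^{d,s}$ of the sets $Z_v^d(W)$ over all $W$ of rank at most $s$. Any three elements of $R_v^{D,j}$ lie in a single set $Z_v^D(W)$ with $W$ of rank at most $3j$. Exchangeability is a condition on three elements, so $R_v^{D,j}$ is exchangeable by Claim~\ref{clm:erase}. To \emph{refresh} $v$ is to set $Y_v:=R_v^{D,j}$.

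We have $R_v^{0,0}=Y_v$ and $R_v^{0,s}=Q$ for $s\geq1$. For $d\ge1$, a leaf has $R_v^{d,s}=\{a_v(0)\}$, and the other nodes satisfy
\[
R_v^{d,0}=a_v\Big(\sum_u R_u^{d-1,0}\Big),\qquad
R_v^{d,s}=a_v\Big(\bigcup_u\Big(R_u^{d-1,s}+\sum_{u'\ne u}R_{u'}^{d-1,s-1}\Big)\Big)\quad(s\ge1),
\]
where $u,u'$ range over the children of $v$. The union is obtained from a sum in the finite commutative monoid of pairs $A\subseteq A'\subseteq Q$, with
\[(A,A')+(E,E')=\big(A+E,\ (A'+E)\cup(A+E')\big).\]
So each entry can be recomputed in constant time using numbered lists. A refresh of $v$ affects only the entries $R^{d,s}$ of its ancestor at distance $d$, for each $d\le D$, and takes time $O(j^2)$.

The preprocessing refreshes all nodes bottom-up, in time $O(nj^2)$. When an update creates a node or changes its label or its set of children, we recompute the entries of its ancestors at distance less than $D$, including itself, and refresh these nodes. We call these refreshes \emph{forced}. This takes time $O(j^3)$ per update.

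Each node identifier has a counter, which is zero after the preprocessing. Every refresh increments the counter of the ancestor at distance exactly $D$, if there is one. We also perform \emph{extra} refreshes, each of which resets the counter of the refreshed node. We choose them so that all counters are below $2^j$ at the end of each update.

Assume this for now, and consider a node $v$. Since its last refresh, no node at distance less than $D$ below it has changed its label or its children. Fewer than $2^j$ nodes at distance $D$ have been refreshed, and they form a set of rank at most $j$. Hence $R_v^{D,0}\subseteq Y_v=R_v^{0,0}$. Define
\[B_v=\bigcap_{0\le d<D}R_v^{d,0}.\]
This set is included in $Y_v$, so it is exchangeable. Moreover, $a_v(\sum_uB_u)\subseteq\bigcap_{1\le d\le D}R_v^{d,0}\subseteq B_v$. So the $B_v$ form a certificate, and they can be updated along with the entries.

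For the amortized bound, take $j=1$, and refresh a node with counter at least $2$ as long as there is one. Each extra refresh lowers the sum of the counters by at least one, and each forced refresh raises it by at most one. So $m$ updates cause $O(m)$ refreshes.

For the worst-case bound, follow each forced refresh by one extra refresh at a largest counter (if its identifier is unused, just reset it). A largest counter is found in constant time by keeping the counters in a sorted list of buckets. We use a theorem of Dietz and Sleator~\cite{DS}: if $n$ nonnegative variables start at zero, and one repeatedly increases them by a total of at most $1$ and resets a largest one, then none exceeds $\ln n+2$. Our counters increase by a total of at most $2$ between resets. So some $j=O(\log\log n)$ suffices, and an update takes time $O(j^3)$.
\end{proof}

The remaining layers process one \emph{elementary change} at a time: an update to the forest, or the replacement of one set $B_v$ by its new value. They spend constant worst-case time on each. The certificate inclusions are needed only once all the changes caused by an update have been processed.

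\paragraph{Choosing the marked nodes.}
Consider an upward path $v_0,\dots,v_k$ of non-virtual nodes with $1\le k\le K$. For $i\ge1$, let $A_i$ be the sum of the sets $B_u$ over the children $u\ne v_{i-1}$ of $v_i$. Set
\[X_0=B_{v_0},\qquad X_i=a_{v_i}(X_{i-1}+A_i).\]
The path is a \emph{window} if $X_k=X_i$ for some $i<k$. Taking the least such $i$, the steps $(a_{v_h},A_h)$ for $i<h\le k$ form a guard with $X_k$. We keep an inclusion-maximal family of node-disjoint windows, and we mark the top node of each, using its guard as the color.

\begin{claim}\label{clm:mark}
The marked forest is shallow, and it is admissible if the $B_v$ form a certificate. The family can be maintained in constant time per elementary change.
\end{claim}

\begin{proof}
Let $u_0,\dots,u_{2K}$ be an upward path. By the pigeonhole principle, an initial part of $u_0,\dots,u_K$ is a window. By maximality, it meets a chosen window. The top node of the latter is an ancestor of the common node at distance at most $K$, so it is one of the $u_i$. Thus the forest is shallow.

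If the $B_v$ form a certificate, then $X_i\subseteq B_{v_i}$ along every window. In particular $X_c\subseteq B_v$ for each node $v$ of color $c$. It follows that the range of every non-virtual node $u$ is included in $B_u$. In a chosen window, the nodes $v_0,\dots,v_{k-1}$ are unmarked, by disjointness. By induction on $i$, the range of $v_i$ is then included in $X_i$. For $i=k$, this is admissibility.

For the maintenance, let the \emph{profile} of $v$ consist of its label, the set $B_v$, the $\equiv$-class of its number of children for each value of $B$, and a bit saying whether $v$ is covered by a chosen window. The profiles along a path determine whether it is a window with no covered node, and they determine its guard. For each $v$ and each $d\le K$, we maintain the set of profile sequences of the downward paths of length $d$ from $v$. These sets are computed by unions over children, and a change affects only $O(1)$ of them. By inspecting $K$ ancestors and following the numbered lists downwards, we can find in constant time an uncovered window through a given node, if one exists.

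After an elementary change, discard the $O(1)$ chosen windows that contain a node whose profile or parent changed. Then, for each node that changed or became uncovered, choose an uncovered window through it if there is one. Any other uncovered window would already have existed before the change. So the family is again maximal.
\end{proof}

\paragraph{Maintaining the signature.}
We store an arrangement using numbered lists. Each node has one list of children per kind, and there is one list of pieces for each root color and root type.

\begin{claim}\label{clm:sig}
The signature can be maintained in constant time per elementary change.
\end{claim}

\begin{proof}
An elementary change affects $O(1)$ labels, edges and marks. Pieces have bounded height, so $O(1)$ types and kinds change. We recompute them from the list lengths, and we update the lists and the census.

For the signs, consider the nodes and holes of the pieces. Call one of them \emph{touched} if it is created or removed, if its list or its position in the list changes, or if it is an ancestor of such an item within its piece, before or after the change. We also count the virtual root as touched. There are $O(1)$ touched items. Take the lists of pieces and the lists of children of touched nodes, and split them at the positions occupied by touched items before or after the change. This leaves $O(1)$ runs of untouched items. Each run is the same before and after the change, as is everything below it within the pieces.

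Fix a color $c$ and one of the two orders. Apart from the $O(1)$ nodes that gain or lose color $c$, the old and new sequences are concatenations of the same $O(1)$ blocks. Each block comes from a run or is a single element. We know the parity of the length of each block, from the length of the run and the common kind or type of its items.

Exchanging adjacent blocks of lengths $b,b'$ in one order multiplies $\sigma_c$ by $(-1)^{bb'}$. Deleting or inserting an element at positions $i,i'$ in the two orders multiplies it by $(-1)^{i+i'}$. These factors depend only on the parities of the block lengths, so we obtain the new sign in constant time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
After computing the initial certificate, we choose windows greedily and compute the types and signs, in time $O(n)$. We then apply Proposition~\ref{prop:cert} and Claims~\ref{clm:mark} and~\ref{clm:sig}. After each update, we have the signature of an arranged, shallow, admissible marking of the current forest. By (C2), its value is the only $q$ such that this signature is in $\mathcal R_q$. By Proposition~\ref{prop:presburger} and quantifier elimination, each $\mathcal R_q$ is a fixed Boolean combination of linear inequalities and congruences with fixed moduli. We can therefore find $q$ in constant time.
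\end{proof}

\section{Lower Bound on Non-Rewirable Languages}\label{sec:lower}

We now show that any failure of rewirability makes the problem as hard as dynamic connectivity.

\begin{theorem}\label{thm:lower}
If $L$ is not rewirable, then dynamic membership to $L$ requires $\Omega(\log n)$ amortized cell probes per update, even with Las Vegas randomization and with links and cuts as the only updates.
\end{theorem}

We recall the problem from which we reduce, build a gadget that applies a $3$-cycle depending on the answer to a query, and then combine such gadgets.

\paragraph{Products of permutations.}
The lower bound of P\u{a}tra\c{s}cu and Demaine for connectivity is proved on grids whose consecutive columns are joined by permutations. We use it in that form.

\begin{theorem}[{\cite[Section~6]{PD}}]\label{thm:pd}
Consider the problem of maintaining permutations $\rho_1,\dots,\rho_s$ of $\{1,\dots,s\}$, initially the identity, under two operations: $\mathrm{set}(i,\rho)$ replaces $\rho_i$ by $\rho$, and $\mathrm{verify}(i,\rho)$ asks whether $\rho_i\circ\dots\circ\rho_1=\rho$. With cells of $\Theta(\log s)$ bits, this requires $\Omega(s\log s)$ amortized probes per operation, even with Las Vegas randomization.
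\end{theorem}

\paragraph{Switches.}
Fix a wire $e$. For copies $A,A'$ of $e$, write $A\to A'$ if $A'$ is plugged into the hole of $A$, and call $A'$ the \emph{successor} of $A$. Adding or removing an arrow is one link or cut. Every nonempty chain of copies induces the same map as $e$.

A \emph{switch} consists of \emph{entry} copies $\alpha_1,\alpha_2,\alpha_3$, \emph{exit} copies $\beta_1,\beta_2,\beta_3$, and copies $(i,y)^+$ and $(i,y)^-$ for $0\le i\le s$ and $1\le y\le s$. We put the arrows
\[
(i-1,y)^+\to(i,\rho_i(y))^+,\qquad (s,y)^+\to(s,y)^-,\qquad (i,\rho_i(y))^-\to(i-1,y)^-.
\]
They form $s$ chains $H_1,\dots,H_s$. Whatever the permutations, $H_y$ starts at $(0,y)^+$ and ends at $(0,y)^-$. It contains $(i,z)^+$ exactly when $\rho_i\circ\dots\circ\rho_1(y)=z$. In its resting position, the switch consists of the three chains
\[\alpha_1\to\beta_1,\qquad \alpha_2\to H_1\to\dots\to H_s\to\beta_2,\qquad \alpha_3\to\beta_3.\]
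To \emph{test} a triple $(y,i,z)$, we change $O(1)$ arrows as follows:
\begin{enumerate}
\item splice $H_y$ out of the second chain and put it between $\alpha_1$ and $\beta_1$;
\item exchange the successors of $(i,z)^+$ and $\alpha_3$;
\item exchange the predecessors of $\beta_1$ and $\beta_3$.
\end{enumerate}

\begin{claim}\label{clm:switch}
After a test, the switch consists of three chains from entries to exits. If $(i,z)^+$ is in $H_y$, they lead from $\alpha_1,\alpha_2,\alpha_3$ to $\beta_1,\beta_2,\beta_3$, respectively. Otherwise they lead to $\beta_3,\beta_1,\beta_2$.
\end{claim}

\begin{proof}
Step~2 exchanges the tails of two different chains, so it creates no cycle. These are the first and third chains if $(i,z)^+$ is in $H_y$, and the second and third otherwise. The exits reached are then $\beta_3,\beta_2,\beta_1$ in the first case and $\beta_1,\beta_3,\beta_2$ in the second. Step~3 gives the result.
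\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a marked forest $F$, an even rewiring $F'$ given by $\pi$, and wires $\bar e$, such that exactly one of $F[\bar e]$ and $F'[\bar e]$ is in $L$. These objects have constant size.

For each color $c$, write the restriction of $\pi$ to that color as a product $\gamma_m\circ\dots\circ\gamma_1$ of $3$-cycles. In $F[\bar e]$, view the copies of $e_c$ above the nodes of color $c$ as parallel chains. For $h=1,\dots,m$, from top to bottom, splice a switch made of $e_c$ into the three chains moved by $\gamma_h$. Number its entries and exits so that the $3$-cycle of Claim~\ref{clm:switch} is $\gamma_h$. All switches store the same permutations $\rho_1,\dots,\rho_s$. The resulting forest has $n=\Theta(s^2)$ nodes. Initially it depends only on $s$, so the result of any preprocessing can be hardwired.

Suppose that we test $(y,i,z)$ in all switches. If $\rho_i\circ\dots\circ\rho_1(y)=z$, we obtain $F$ with a nonempty chain of copies of $e_c$ above each node of color $c$. Otherwise, we obtain $F'$ with such chains. In both cases the result is a forest, and its value is that of $F[\bar e]$ or $F'[\bar e]$, respectively. So its membership in $L$ tells us which case holds.

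We find the $O(1)$ edges to change using a plain copy of the pointers. We perform all the cuts before all the links, so every intermediate graph is a subgraph of a forest and every link is legal. After reading the answer, we return to the resting position in the same way.

A verify operation now takes $s$ tests, and a set operation changes $O(s)$ arrows. Each thus costs $O(s)$ updates and $O(s)$ further probes. By Theorem~\ref{thm:pd}, the amortized cost of an update is $\Omega(\log s)=\Omega(\log n)$.
\end{proof}

\paragraph{Concluding the dichotomy.}
Comparing the two bounds also yields the decision procedure.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A rewirable language satisfies (C1) and (C2), so part~1 follows from Theorem~\ref{thm:upper}. Part~2 is Theorem~\ref{thm:lower} together with the upper bound of Section~\ref{sec:prelim}.

Conversely, a language satisfying (C1) and (C2) has constant amortized update time by Theorem~\ref{thm:upper}, so it is rewirable by Theorem~\ref{thm:lower}. Hence rewirability is equivalent to the conjunction of (C1) and (C2). The first condition is a finite check. The second is an effectively given Presburger sentence by Proposition~\ref{prop:presburger}. This proves part~3.
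\end{proof}

\section{Ordered Forests, Neutral Letters, and Words}\label{sec:special}

\paragraph{Ranked trees and ordered forests.}
Suppose that every node has $r$ numbered slots, each empty or holding one child, and that a link names an empty slot. For a regular language of such trees, we ask whether the current forest is a single tree of the language.

\begin{corollary}
This problem has amortized complexity $O(1)$ or $\Theta(\log n)$, and one can decide which.
\end{corollary}

\begin{proof}
Record the slot of each node in its label, ignoring this information at roots. The encodings of the trees of the language form a regular language of unordered forests, and each update becomes $O(1)$ updates on the encoding. Conversely, a data structure for the ranked problem solves the encoded one. When several children claim the same slot, we keep them in a list and link only one of them. This leaves several trees, so the answer is correctly negative. The two problems thus have the same complexity, and Theorem~\ref{thm:main} applies.
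\end{proof}

For $r=2$, the left-child-right-sibling encoding gives the dichotomy for the ordered unranked forests of~\cite{ABJP}. There, a cut detaches a node together with its later siblings, and a link appends a detached forest to a sibling list. Inserting or deleting a node, or moving a range of siblings, takes $O(1)$ such updates, given pointers to the ends of the range concerned.

\paragraph{Neutral letters.}
We return to unordered forests. A letter is \emph{neutral} if replacing a node with this label by its children never affects membership. In this case only letter counting remains tractable.

\begin{proposition}
A regular language with a neutral letter is rewirable if and only if membership depends only on the number of occurrences of each letter.
\end{proposition}

\begin{proof}
Rewirings preserve these numbers, which gives one direction. For the other, let $\nu$ be neutral, so that a $\nu$-node above the hole is a wire acting as the identity. Take a letter $a$ and a forest $G$, and write $+$ for disjoint union. Mark the three displayed $\nu$-nodes of $\nu(a(\nu(G+\nu)))$. A $3$-cycle rewires this forest into $\nu(G+\nu(a(\nu)))$. Hence $\val(a(G))=\val(G+a)$. By induction, every forest has the same value as the forest of its nodes taken in isolation.
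\end{proof}

\paragraph{Words.}
A nonempty word is a forest consisting of one path, read from the root. Cuts and links then split and concatenate words, and rewirability becomes a classical equation.

\begin{proposition}
A regular language $L\subseteq\Sigma^+$ is rewirable if and only if its syntactic semigroup is \emph{locally commutative}, that is, $exeye=eyexe$ for all $x,y$ and all idempotents $e$. In that case, dynamic membership takes constant worst-case time.
\end{proposition}

\begin{proof}
Rewirings preserve degrees, so we need only consider cases where $F[\bar e]$ is a path. The wires are then the words that are idempotent in the syntactic semigroup. Exchanging two adjacent factors delimited by three marked nodes of one color is a $3$-cycle, so the equation is necessary.

Assume the equation, so that such exchanges preserve the value of $F[\bar e]$. We use induction on the number of marked nodes. The last piece is the same in $F$ and $F'$, as it is the only one with no hole. Let $c$ be the color of its root, and let $k$ be the number of holes of color $c$. If $k\le2$, an even permutation on this color is trivial, so the last piece fills the same hole in both words.

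If $k\geq3$, one exchange can bring any hole of color $c$, except the first, just above the last piece. Some hole of color $c$ is first in neither word, and we bring it there in both. In either case, we can now unmark the root of the last piece, keep its wire as part of the word, and apply the induction hypothesis.

Finally, no forest with three leaves is in $L$, so the set of values of all nonempty forests is exchangeable. Using it for every $B_v$ gives a certificate that never changes. The other two layers of the algorithm take constant worst-case time.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conc}

Under links and cuts, a regular tree language can be maintained in constant amortized time if it is rewirable, and otherwise the logarithmic cost of general dynamic trees is optimal. We mention three directions that remain open.

\paragraph{Worst-case constant time.}
For rewirable languages in general, our constant bound is amortized and our worst-case bound is $O((\log\log n)^3)$. We do not know whether worst-case constant time is always possible. The only obstacle is the maintenance of the certificate in Proposition~\ref{prop:cert}.

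\paragraph{Other updates.}
We do not settle the question of~\cite{ABJP} on constant time under relabelings alone, where more languages are tractable. Our upper bounds do apply there. In particular, an amortized classification for relabelings would have to account for languages such as Example~\ref{ex:group}. In the other direction, one could allow rerooting. Our certificate then no longer works, because its analysis uses that each node has at most one ancestor at a given distance.

\paragraph{Equations and complexity.}
Our decision procedure goes through Presburger arithmetic, and we have not tried to optimize it or the constants of the algorithm. It would be interesting to know whether rewirability is described by finitely many equations, as it is for words.

\end{document}
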